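\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{frontmatter}

\title{Pinned relaxation: A finite-difference solver with global guarantees for topological solitons in two-dimensional field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper introduces pinned relaxation, a solver for lattice solitons whose cost is polynomial in the number of requested digits.
It uses the fourth-order discretization of \texttt{soliton\_solver} and applies to chiral magnets with demagnetization, the baby Skyrme model and rotating Bose--Einstein condensates.
We prove that every stationary field becomes the solution of a convex problem once springs are attached at $k$ points.
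For resolved solitons of bounded energy in a gapped theory, $k$ is bounded independently of the mesh and the box.
On $N$ sites and at tolerance $\epsilon$, the solver needs $(N\log(1/\epsilon))^{O(k)}$ operations to relax a given field to an approximate local minimum.
At the same cost, and with no initial guess, it finds an approximately stationary field of prescribed topological charge whose energy is at most $\epsilon$ above that of every resolved soliton of that charge.
Arrested Newton flow has no such global guarantee, and we show that it can need a time of order $\epsilon^{-1/3}$.
The results are theoretical, and no simulations are reported.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Topological solitons are localized field configurations that carry an integer charge and behave much like particles \cite{MS}.
Closed-form solutions are rare, so most of what is known about them comes from minimizing a discretized energy.

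Two difficulties recur in such computations.
The energy is almost flat along collective coordinates, such as separations and internal phases, which makes relaxation slow.
It also has many local minima, so a relaxed field need not be the lowest soliton of its charge.

Leask's package \texttt{soliton\_solver} \cite{Leask} treats many two-dimensional theories with common fourth-order stencils and a common minimizer, arrested Newton flow.
This flow follows Newton's equation for the energy and discards the velocity whenever the energy rises.
It is also used for nuclear skyrmions \cite{GL}.
No bound on its running time, or on the quality of the minimum it finds, is given in \cite{Leask}.

Existing guarantees do not remove either difficulty.
Rates for related restarted Newtonian dynamics have been proved for convex energies \cite{SC,Wang}.
On general non-convex landscapes, accelerated gradient and cubic Newton methods reach a gradient of size $\epsilon$ in $\tilde O(\epsilon^{-7/4})$ and $O(\epsilon^{-3/2})$ steps \cite{CB,ABBC}.
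These bounds are exponential in the number of digits.
Some structure is needed to do better, since high-accuracy stationarity is CLS-complete already for quadratic programs \cite{FGHS}.
On the global side, metastable textures are collected by heuristic searches \cite{harvest,network}, and semidefinite hierarchies bound ground-state energies from below \cite{PR}.
General algebraic methods \cite{Renegar,SST} have costs exponential in the number of variables.
For quadratic programs with $k$ negative eigenvalues, Vavasis' algorithm \cite{Vavasis} is polynomial in $1/\epsilon$ at fixed $k$.

The aim of the present work is to show that bounded energy supplies the missing structure.
It confines the non-convexity to a few coordinates, which can be searched exhaustively and to high precision.
To our knowledge, this gives the first algorithm for the least-energy soliton problem that is polynomial in both the lattice size and the number of digits.

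Several ingredients are borrowed.
Certifying a spin configuration by site-dependent multipliers goes back to Luttinger, Tisza, Lyons and Kaplan \cite{LK,Schmidt}.
Our count of unstable directions is a Birman--Schwinger trace bound \cite{RS}, and the pins resemble the determining nodes of Foias and Temam \cite{FT}.
Auxiliary variables for a few bad directions are used for Ising models in \cite{KLR}.
The reduction to the pins is of Lyapunov--Schmidt type, computed by the power series of the asymptotic numerical method \cite{Cochelin}.
Polynomial approximation followed by algebraic search is used in \cite{SST}.
The new content is the energy bound on the number of pins and the two complexity theorems that it yields.

\section{Solver description}

\subsection{Supported models}

Let $\Gamma\subset\mathbb Z^2$ be a finite set of sites, let $h\in(0,1]$ be the lattice spacing, and let $|\Omega|=h^2|\Gamma|$ be the area.
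Fix an integer $N\ge\max(2,|\Gamma|,1/h)$.
A field is a map $\phi:\mathbb Z^2\to S^2$ that equals a vacuum value $v$ outside $\Gamma$.
We write $\cM$ for the set of fields and $u=\phi-v$.
Arrays on $\Gamma$ are extended by zero, $|\cdot|$ is the Euclidean norm, and
\[
|\nabla\xi|^2=\sum_{\text{links }xy}|\xi_x-\xi_y|^2,\qquad
\|\xi\|_H^2=|\nabla\xi|^2+h^2|\xi|^2 .
\]
The stencils are those of \cite{Leask}, in lattice units:
\begin{align*}
(D_i\xi)_x&=\tfrac23(\xi_{x+e_i}-\xi_{x-e_i})-\tfrac1{12}(\xi_{x+2e_i}-\xi_{x-2e_i}),\\
(-\Delta\xi)_x&=\sum_{i,\pm}\Big[\tfrac43(\xi_x-\xi_{x\pm e_i})-\tfrac1{12}(\xi_x-\xi_{x\pm2e_i})\Big].
\end{align*}
We consider the energies
\begin{equation}\label{eq:E}
E(\phi)=\tfrac12\ip{u}{Au}+\tfrac12|q(u,u)|^2,\qquad A=-\Delta+B,
\end{equation}
where
\[
q(\xi,\zeta)=\frac{\kappa}{2h}\big(D_1\xi\times D_2\zeta+D_1\zeta\times D_2\xi\big)
\]
gives the Skyrme term with coupling $\kappa\ge0$.
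The symmetric matrix $B$ holds the lower-order interactions, which may be non-local or inhomogeneous.
For all $\xi$ supported in $\Gamma$ we assume
\begin{equation}\label{eq:hyp}
|B\xi|\le bh\|\xi\|_H,\qquad
\ip{\xi}{A\xi}\ge\alpha\|\xi\|_H^2-\gamma h^2|\xi|^2,
\end{equation}
with $\alpha\in(0,1]$ and $\gamma\ge0$.
Since $\ip{\xi}{-\Delta\xi}\ge|\nabla\xi|^2$, the first condition always implies the second with $\alpha=1/2$ and $\gamma=1+b^2/2$.
We call the theory \emph{gapped} if one can take $\gamma=0$.
Section~\ref{sec:ex} checks these conditions for the physical models.

The letter $C$ denotes constants that depend only on $\alpha,b,\gamma,\kappa$ and may change from line to line.
An operation is an arithmetic operation, comparison, square root or sine of real numbers.
The tolerance is $\epsilon\in(0,1/4]$.

Let $j=\kappa^2h^{-2}D_1u\times D_2u$ be the Skyrme current.
We measure the size and the resolution of a field by
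\begin{gather*}
\cE_0=2+\max(E,0)+\gamma|\Omega|,\qquad \cE=\cE_0+|\nabla j|^2,\\
\Lambda=h^{-1}\max_{\text{links }xy}\big(|\phi_x-\phi_y|+|j_x-j_y|\big).
\end{gather*}
These are lattice versions of continuum norms.
A family of fields is \emph{resolved} if $\cE$ and $\Lambda$ stay bounded.
From \eqref{eq:hyp} and $|u_x|\le2$ we have $\|u\|_H^2+|q(u,u)|^2\le C\cE_0$.
As $j=\kappa q(u,u)/h$, this also gives
\begin{equation}\label{eq:crude}
\cE\le C(1+\kappa^2h^{-2})\,\cE_0 .
\end{equation}

\subsection{Pinnings}

For an array $\sigma$, define the symmetric matrix $Q_\sigma$ by $\ip{\xi}{Q_\sigma\zeta}=2\ip{\sigma}{q(\xi,\zeta)}$.
The multipliers and the tangential gradient of a field are
\begin{equation}\label{eq:mult}
\sigma=q(u,u),\qquad \lambda_x=\phi_x\cdot\big((A+Q_\sigma)u\big)_x,\qquad g=(A+Q_\sigma)u-\lambda\phi
\end{equation}
on $\Gamma$, where $\lambda$ acts by sitewise multiplication.
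The field is \emph{stationary} if $g=0$.
The quantities $E,\sigma,\lambda,g$ are polynomials in $u$ of degree at most five.
Within distance one of $\cM$, they and their first two derivatives are bounded by $N^C$.

A \emph{pinning} consists of a non-empty set $Z\subset\Gamma$ and a cutoff $K=\pi2^{-l}\in[h,\pi]$ with $l$ an integer.
Its size is $|Z|$.
Let $\Pi$ be the Fourier projection onto momenta $|p|_\infty\le K$, and put
\[
P\xi=\big((\Pi\xi)_x\big)_{x\in Z}\in\mathbb R^{3|Z|},\qquad\text{so that }\|P\|\le1 .
\]
For $K=\pi$, the map $P$ simply reads off the spins in $Z$.
Attaching springs of stiffness $\beta$, anchored at $a\in\mathbb R^{3|Z|}$, gives
\[
F_a(\phi)=E(\phi)+\tfrac\beta2|Pu-a|^2,\qquad
S(\lambda,\sigma)=A+Q_\sigma-\lambda+\beta P^TP .
\]
We set $\mu=\alpha h^2/8$ and $\beta=N^{C}$, with the exponent fixed in Section~\ref{sec:core}.
We write $S(\phi)$ for $S$ evaluated at the multipliers \eqref{eq:mult}.
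The pinning \emph{holds} $\phi$ if $S(\phi)\succeq2\mu$.
The \emph{pinning number} $k(\phi)$ is the least size of a pinning that holds $\phi$.

\subsection{Solver functionalities}

The first result bounds the number of springs.

\begin{theorem}[Few pins suffice]\label{thm:pins}
Every $\phi\in\cM$ is held by some pinning, and
\[
k(\phi)\le C\,\cE\,\min\{\log(2/h),\ \log(\cE+\Lambda)\}.
\]
\end{theorem}

The second result concerns the task performed by arrested Newton flow.

\begin{theorem}[Relaxation]\label{thm:relax}
There are a radius $r\ge N^{-C}$, independent of $\epsilon$, and a deterministic algorithm that turns any $\phi_0\in\cM$ into a field $\phi$ such that
\begin{enumerate}
\item $|g(\phi)|\le\epsilon$ and $E(\phi)\le E(\phi_0)$;
\item $E(\phi)\le E(\phi')+\epsilon$ for all $\phi'\in\cM$ with $|\phi'-\phi|\le r$;
\item $\phi$ is joined to $\phi_0$ by a path in $\cM$ on which $E\le E(\phi_0)+1/N$.
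\end{enumerate}
It uses at most $(N\log(1/\epsilon))^{Ck}$ operations, where $k$ is the largest pinning number among the fields visited.
One always has
\[
k\le C(1+\kappa^2h^{-2})\,\cE_0(\phi_0)\log(2/h).
\]
\end{theorem}

The third result needs no initial field.

\begin{theorem}[Global search]\label{thm:global}
Given $k\ge1$, a deterministic algorithm uses at most $(N\log(1/\epsilon))^{Ck}$ operations to list fields with $|g|\le\epsilon$ that have the following property.
For every stationary $\phi^\circ$ with $k(\phi^\circ)\le k$, some listed field $\hat\phi$ satisfies
\[
|\hat\phi-\phi^\circ|\le\frac1{10N},\qquad E(\hat\phi)\le E(\phi^\circ)+\epsilon .
\]
\end{theorem}

No non-degeneracy is assumed, so zero modes and arbitrarily flat directions are allowed.

Call a field \emph{admissible} if neighbouring spins are at distance less than one.
Its lattice degree \cite{BL} is then an integer, which is constant along admissible paths.

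\begin{corollary}[Least-energy solitons]\label{cor}
Fix $\bar\cE\ge2$ and $\bar\Lambda$ with $h\bar\Lambda\le1/2$.
Suppose there are stationary fields of degree $n$ with $\cE\le\bar\cE$ and $\Lambda\le\bar\Lambda$, and let $E_n$ be their least energy.
An admissible field of degree $n$ with $|g|\le\epsilon$ and $E\le E_n+\epsilon$ can be computed in at most
\[
\big(N\log(1/\epsilon)\big)^{C\bar\cE\log(\bar\cE+\bar\Lambda)}
\]
operations.
\end{corollary}

In a gapped theory the area does not enter $\cE$.
The cost is then one fixed polynomial in $N$ and $\log(1/\epsilon)$ as the mesh is refined and the box is enlarged.

\section{Numerical workflow}

We use three published results.
\begin{itemize}
\item \emph{Sparsification} \cite{CNW}.
If a matrix $Y$ has $\|Y\|\le1$, there is a diagonal matrix $s\succeq0$ with $O(1+\|Y\|_F^2)$ non-zero entries such that $\|Y^TsY-Y^TY\|\le1/2$.
\item \emph{Real feasibility} \cite{Renegar}.
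Whether $m$ polynomial inequalities of degree at most $d$, with $m,d\ge2$, have a solution in $\mathbb R^n$ can be decided in $(md)^{O(n)}$ operations.
\item \emph{Ellipsoid method} \cite[Theorem 2.4]{Bubeck}.
Let a compact convex set in $\mathbb R^n$ contain a ball of radius $R_1$ and lie in a known ball of radius $R_2$.
A concave function on it, bounded in modulus by $L$, can be maximized to within $\delta$ using $O(n^2\log(2+LR_2/(R_1\delta)))$ separation and first-order oracle calls.
\end{itemize}

\subsection{Shared convex core}\label{sec:core}

The role of $S$ comes from an exact identity.

\begin{lemma}\label{lem:id}
Let $\phi,\phi'\in\cM$, and put $\xi=\phi'-\phi$, $\sigma=q(u,u)$ and $\sigma'=q(u',u')$.
For any $\lambda\in\mathbb R^\Gamma$ let
\[
\rho=(A+Q_\sigma)u+\beta P^T(Pu-a)-\lambda\phi .
\]
Then
\[
F_a(\phi')-F_a(\phi)=\ip{\rho}{\xi}+\tfrac12\ip{\xi}{S(\lambda,\sigma)\xi}+\tfrac12|\sigma'-\sigma|^2 .
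\]
In particular, if $\rho=0$ and $S(\lambda,\sigma)\succ0$, then $\phi$ is the unique global minimizer of $F_a$ on $\cM$.
\end{lemma}

\begin{proof}
We have $\sigma'-\sigma=2q(u,\xi)+q(\xi,\xi)$, so
\[
\tfrac12|\sigma'|^2-\tfrac12|\sigma|^2=\ip{Q_\sigma u}{\xi}+\tfrac12\ip{\xi}{Q_\sigma\xi}+\tfrac12|\sigma'-\sigma|^2 .
\]
The other terms of $F_a$ are quadratic and expand exactly.
Finally, $|\phi_x|=|\phi'_x|=1$ gives $\phi_x\cdot\xi_x=-|\xi_x|^2/2$, and hence $\ip{\lambda\phi}{\xi}=-\frac12\ip{\xi}{\lambda\xi}$.
\end{proof}

Thus a stationary field held by $P$ is the unique global minimizer of $F_{Pu}$.

\begin{proof}[Proof of Theorem~\ref{thm:pins}]
\emph{Step 1: reduction to a scalar potential.}
Let $\mathsf e_x(\xi)$ be the sum of $|\xi_y-\xi_{y'}|^2$ over the links $yy'$ in the $9\times9$ block centred at $x$.
Then $\sum_x\mathsf e_x(\xi)\le C|\nabla\xi|^2$.

Define $(X\zeta)_x=\zeta_x\times j_x$.
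The operators $D_1,D_2$ are antisymmetric and commute, so on $\Gamma$
\[
Q_\sigma=D_2XD_1-D_1XD_2=[D_2,X]D_1-[D_1,X]D_2 .
\]
The commutators involve only the differences $j_{x+le_i}-j_x$ with $|l|\le2$.
Therefore $|(Q_\sigma\xi)_x|\le C\sqrt{\mathsf e_x(j)\,\mathsf e_x(\xi)}$, and Young's inequality gives
\[
|\ip{\xi}{Q_\sigma\xi}|\le\tfrac\alpha8|\nabla\xi|^2+C\sum_x\mathsf e_x(j)|\xi_x|^2 .
\]

Next, $\phi_x\cdot(\phi_x-\phi_y)=\frac12|\phi_x-\phi_y|^2$ shows that $\phi_x\cdot(-\Delta u)_x\le\frac23\mathsf e_x(u)$.
With $W'_x=\max\{|(Bu)_x|-\alpha h^2/8,\,0\}$, we obtain
\[
\lambda_x\le C\big(\mathsf e_x(u)+\mathsf e_x(j)\big)+W'_x+\alpha h^2/8 .
\]
On $\Gamma$ put $W=C(\mathsf e(u)+\mathsf e(j))+W'+\gamma h^2$, with $C$ large enough.
Together with \eqref{eq:hyp}, these bounds give
\begin{equation}\label{eq:W}
\ip{\xi}{(A+Q_\sigma-\lambda)\xi}\ge\tfrac{3\alpha}4\|\xi\|_H^2-\sum_xW_x|\xi_x|^2 .
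\end{equation}
We have $W'_x\le2|(Bu)_x|^2/(\alpha h^2)$ and $W'_x\le|(Bu)_x|$.
Also $|Bu|^2\le Ch^2\cE$ and $\mathsf e_x(u)+\mathsf e_x(j)\le Ch^2\Lambda^2$.
Hence
\begin{equation}\label{eq:Wb}
\sum_xW_x\le C\cE,\qquad |W|\le Ch(1+\Lambda)\sqrt\cE .
\end{equation}

\emph{Step 2: high frequencies.}
The symbol $\hat p^2=4\sum_i\sin^2(p_i/2)$ of $|\nabla\xi|^2$ is at least $4|p|^2/\pi^2$ on $[-\pi,\pi]^2$.
The Hausdorff--Young and H\"older inequalities give
\[
|\xi-\Pi\xi|_{\ell^4}^2\le C\Big(\int_{|p|>K}|p|^{-4}\,dp\Big)^{1/2}|\nabla\xi|^2\le CK^{-1}|\nabla\xi|^2 .
\]
It follows that
\[
\sum_xW_x|\xi_x|^2\le2\sum_xW_x|(\Pi\xi)_x|^2+C_1|W|K^{-1}|\nabla\xi|^2
\]
for a constant $C_1$.
Choose the smallest allowed $K\ge4C_1|W|/\alpha$.
If there is none, take $K=\pi$, for which $\Pi\xi=\xi$.
In both cases
\begin{equation}\label{eq:high}
\sum_xW_x|\xi_x|^2\le2\sum_xW_x|(\Pi\xi)_x|^2+\tfrac\alpha4\|\xi\|_H^2,
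\end{equation}
and \eqref{eq:Wb} gives $K/h\le\min\{\pi/h,\ C(1+\Lambda)\sqrt\cE\}$.

\emph{Step 3: low frequencies.}
Work in the space of scalar arrays on $\Gamma$, with the inner product of $\|\cdot\|_H$.
Let $z_x$ represent the functional $f\mapsto(\Pi f)_x$.
By the Cauchy--Schwarz inequality,
\[
\|z_x\|_H^2\le\int_{|p|_\infty\le K}\frac{dp}{(2\pi)^2(h^2+\hat p^2)}\le C\log(2+K/h).
\]
Testing on the indicator of the site $x$ gives $\|z_x\|_H^2\ge(K/\pi)^4/5\ge N^{-C}$.
The operator $M=\sum_{x\in\Gamma}2W_xz_xz_x^*$ has trace $t\le C\cE\log(2+K/h)$.

Put $\delta=\alpha/4$, and let $Y$ have rows $\sqrt{2W_x}\,(\delta+M)^{-1/2}z_x$ in an orthonormal basis.
Then $Y^TY=M(\delta+M)^{-1}$, so $\|Y\|\le1$ and $\|Y\|_F^2\le t/\delta$.
Sparsification yields a set $Z$ with $1\le|Z|\le C(1+t)$ and weights $w_x\ge0$ such that $\hat M=\sum_{x\in Z}w_xz_xz_x^*$ obeys
\[
-\tfrac12(\delta+M)\preceq\hat M-M\preceq\tfrac12(\delta+M).
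\]
The right inequality gives $w_x\|z_x\|_H^2\le(3t+\delta)/2\le N^C$.
We may therefore fix $\beta=N^C$, independently of $\phi$, so that $2w_x\le\beta$.
The left inequality gives $M\preceq\delta+2\hat M$.
Applying it to each component of $\xi$,
\[
2\sum_xW_x|(\Pi\xi)_x|^2\le\tfrac\alpha4\|\xi\|_H^2+\beta|P\xi|^2 .
\]
With \eqref{eq:W} and \eqref{eq:high}, this shows that $\ip{\xi}{S(\phi)\xi}\ge\frac\alpha4\|\xi\|_H^2\ge2\mu|\xi|^2$.
The bound on $|Z|$ follows from those on $t$ and $K/h$.
\end{proof}

\subsection{Reduction to the pins}

Fix $\varrho=N^{-C}\le1/(40N)$ so small that fields within distance $4\varrho$ of each other differ in energy by at most $1/N$.
To \emph{normalize} an array is to rescale each spin to unit length.
This at most doubles its distance from any given field.

\begin{lemma}\label{lem:sheet}
There is a radius $r$ with $N^{-C}\le r\le\varrho$ for which the following holds.
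Let $\phi_*\in\cM$, and let $P$ be a pinning of size $k$ with $S(\phi_*)\succeq\mu$.
Assume $|g(\phi_*)|\le r$, and put $a_*=Pu_*$.
For $|a-a_*|\le r$, the energy $F_a$ has a unique global minimizer $\phi(a)$ on $\cM$, and $|\phi(a)-\phi_*|\le\varrho$.
For each integer $p\ge1$, a polynomial map $\phi^{(p)}$ of degree at most $p$ with $|\phi^{(p)}(a)-\phi(a)|\le2^{-p}$ can be computed in $(Np)^{Ck}$ operations.
\end{lemma}

\begin{proof}
Write $\phi=\phi_*+\xi$, $\lambda=\lambda_*+\nu$ and $\sigma=\sigma_*+\varsigma$, and let $T\xi=2q(u_*,\xi)$.
Then $Q_\varsigma u_*=T^T\varsigma$.
The equations $\rho=0$, $|\phi_x|^2=1$ and $\sigma=q(u,u)$ become
\begin{align*}
S(\phi_*)\xi+T^T\varsigma-\nu\phi_*&=f+\nu\xi-Q_\varsigma\xi,\\
\phi_{*x}\cdot\xi_x&=-\tfrac12\xi_x\cdot\xi_x,\\
\varsigma-T\xi&=q(\xi,\xi),
\end{align*}
where $f=\beta P^T(a-a_*)-g(\phi_*)$.
With $y=(\xi,\nu,\varsigma)$, this system reads $\mathcal Jy=(f,0,0)+\mathcal R(y,y)$, where $\mathcal J$ is linear and $\mathcal R$ is bilinear with norm at most $N^C$.

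To invert $\mathcal J$, eliminate $\varsigma$ using the third line, which replaces $S(\phi_*)$ by $S(\phi_*)+T^TT\succeq\mu$.
The second line fixes the normal part of $\xi$.
The tangential part of the first line then fixes the rest of $\xi$, and its normal part fixes $\nu$.
Thus $\mathcal J^{-1}$ and $\mathcal J^{-1}\mathcal R$ have norms at most some $\Theta=N^C$.

Define
\[
y_1=\mathcal J^{-1}(f,0,0),\qquad y_l=\mathcal J^{-1}\sum_{i=1}^{l-1}\mathcal R(y_i,y_{l-i})\quad(l\ge2).
\]
The recursion for the Catalan numbers gives $|y_l|\le|y_1|(4\Theta|y_1|)^{l-1}$.
Also $|y_1|\le\Theta(\beta+1)r$.
Choose $r=N^{-C}$ so that this last bound is at most $1/(8\Theta)$.
Then $y=\sum_ly_l$ converges absolutely and solves the system.
It satisfies $|y|\le2|y_1|$, and the tail after $p$ terms is at most $2^{-p}$.

Decrease $r$ by a polynomial factor so that $|\xi|\le\varrho$ and $S(\lambda,\sigma)\succeq\mu/2$.
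Lemma~\ref{lem:id} then identifies $\phi$ as the unique minimizer.
Each $y_l$ is a polynomial in $a$ of degree at most $l$.
For $l\le p$ it has at most $(p+1)^{3k}$ monomials, which gives the cost.
\end{proof}

We call $\{\phi(a):|a-a_*|\le r\}$ the \emph{sheet} of $(\phi_*,P)$.
If $\phi'\in\cM$ and $a'=Pu'$ satisfies $|a'-a_*|\le r$, then
\begin{equation}\label{eq:dom}
E(\phi(a'))\le F_{a'}(\phi(a'))\le F_{a'}(\phi')=E(\phi').
\end{equation}
If in addition $\phi'$ is stationary and held by $P$, then $\phi'=\phi(a')$ by Lemma~\ref{lem:id}.

\begin{lemma}\label{lem:search}
In the setting of Lemma~\ref{lem:sheet}, each of the following tasks takes at most $(N\log(1/\epsilon))^{Ck}$ operations.
\begin{enumerate}
\item[(a)] Find $\hat\phi\in\cM$ with $E(\hat\phi)\le\min_aE(\phi(a))+\epsilon$.
\item[(b)] Find $\hat\phi\in\cM$ with $|g(\hat\phi)|\le\epsilon$ and $E(\hat\phi)\le E(\phi(a))+\epsilon$ for every stationary $\phi(a)$, or correctly report that the sheet has no stationary field.
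\end{enumerate}
In both cases $|\hat\phi-\phi_*|\le2\varrho$.
\end{lemma}

\begin{proof}
Take $p=\lceil C\log(N/\epsilon)\rceil$ so that $2^{2-p}\le\varrho$ and a displacement of size $2^{2-p}$ changes $E$ and $g$ by at most $\epsilon/4$.
Let $\mathcal S_t$ be the set of $a$ satisfying
\[
|a-a_*|^2\le r^2,\qquad E(\phi^{(p)}(a))\le t,\qquad |g(\phi^{(p)}(a))|^2\le\epsilon^2/16,
\]
where the last condition is omitted in case (a).
Whether $\mathcal S_t$ meets a given box is a feasibility problem with $O(k)$ inequalities of degree at most $10p$ in $3k$ variables.
It costs $(kp)^{O(k)}$ operations.

Let $E_*$ be the least energy on the sheet in case (a), and the least energy of a stationary field on it in case (b), with $E_*=\infty$ if there is none.
When $E_*$ is finite, $\mathcal S_t$ is non-empty for $t\ge E_*+\epsilon/4$.
Bisection on $[-N^C,N^C]$ therefore either shows that $E_*=\infty$ or finds $t\le E_*+\epsilon/2$ with $\mathcal S_t\ne\emptyset$.

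By the recursion for $y_l$, the map $\phi^{(p)}$ has Lipschitz constant at most $N^{Cp}$ within distance one of $a_*$.
Hence $O(kp\log N)$ bisections of boxes locate a point $\hat a$ with $|\phi^{(p)}(\hat a)-\phi^{(p)}(a')|\le2^{-p}$ for some $a'\in\mathcal S_t$.
Let $\hat\phi$ be the normalization of $\phi^{(p)}(\hat a)$.
It lies within $2^{2-p}$ of $\phi(a')$.
Thus $E(\hat\phi)\le t+\epsilon/2$ and $|\hat\phi-\phi_*|\le2\varrho$, and in case (b) also $|g(\hat\phi)|\le3\epsilon/4$.
The stated cost follows since $k\le N$.
\end{proof}

\subsection{Energy minimization}

Let $\phi_s$ be the normalization of $\phi-sg$.
By the derivative bounds on $E$, there is $\tau=N^{-C}\le1$ such that every field satisfies
\begin{equation}\label{eq:gd}
E(\phi_s)\le E(\phi)-\tfrac s2|g|^2,\qquad |\phi_s-\phi|\le s|g|\qquad(0\le s\le\tau).
\end{equation}
Put $\epsilon'=\tau\epsilon^2/2$.
Starting from $\phi=\phi_0$, pinned relaxation repeats the following round.
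\begin{enumerate}
\item Replace $\phi$ by $\phi_\tau$ until $|g|\le r$.
\item Find a smallest pinning $P$ that holds $\phi$, by testing pinnings in order of size.
\item Compute $\hat\phi$ from Lemma~\ref{lem:search}(a) on the sheet of $(\phi,P)$, with tolerance $\epsilon'/3$.
\item If $E(\hat\phi)\ge E(\phi)-2\epsilon'/3$, return $\phi$. Otherwise replace $\phi$ by $\hat\phi$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:relax}]
The energy never increases, and it drops by more than $2\epsilon'/3$ in every round but the last.
So the algorithm stops.

Let $\phi$ be the output, and let $\phi'\in\cM$ satisfy $|\phi'-\phi|\le r$.
Then $|Pu'-Pu|\le r$, and \eqref{eq:dom} gives
\[
E(\phi')\ge E(\hat\phi)-\epsilon'/3\ge E(\phi)-\epsilon' .
\]
This proves claim 2.
Taking $\phi'=\phi_\tau$ and using \eqref{eq:gd} gives $\tau|g|^2/2\le\epsilon'$, which proves claim 1.

For claim 3, follow the curves $\phi_s$ during step 1 and the normalized segment from $\phi$ to $\hat\phi$ during step 4.
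The former do not raise the energy.
The latter stays within $4\varrho$ of $\phi$, so it raises the energy by at most $1/N$.

It remains to bound the cost.
Each gradient step lowers $E$ by at least $\tau r^2/2$, so there are at most $N^C$ of them in the whole run.
There are at most $N^{Ck}$ pinnings of size at most $k$.
Hence steps 2--4 cost at most $(N\log(1/\epsilon))^{Ck}$ operations per round.

The number of rounds is bounded independently of $\epsilon$, by a packing argument.
Let $\phi^i$ be the field at step 2 of round $i$, and $\hat\phi^i$ the result of step 3.
Suppose that rounds $i$ and $l\ge i+2$ use the same pinning $P$, and that $|Pu^l-Pu^i|\le r$.
Then \eqref{eq:dom} gives
\[
E(\phi^l)\ge E(\hat\phi^i)-\epsilon'/3\ge E(\phi^{i+1})-\epsilon'/3 .
\]
But round $i+1$ is not the last, so $E(\phi^l)<E(\phi^{i+1})-2\epsilon'/3$, a contradiction.

Among the odd rounds that use a given $P$, the points $Pu^i$ are therefore $r$-separated.
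They lie in a ball of radius $2\sqrt N$ in dimension at most $3k$, so there are at most $(1+4\sqrt N/r)^{3k}$ of them.
Summing over pinnings gives at most $N^{Ck}$ rounds.
The a priori bound on $k$ follows from Theorem~\ref{thm:pins}, \eqref{eq:crude} and $E(\phi^i)\le E(\phi_0)$.
\end{proof}

\subsection{Global search}

Without an initial field, the centres of the sheets are supplied by convex duality.
For unconstrained $u\in(\mathbb R^3)^\Gamma$ define
\[
\mathcal L_a(u;\lambda,\sigma)=\tfrac12\ip{u}{(A+Q_\sigma)u}-\tfrac12|\sigma|^2
-\tfrac12\sum_{x\in\Gamma}\lambda_x\big(|v+u_x|^2-1\big)+\tfrac\beta2|Pu-a|^2 .
\]
Here $\sigma$ is supported within distance two of $\Gamma$.
This function is concave in $(\lambda,\sigma)$, and quadratic in $u$ with Hessian $S(\lambda,\sigma)$.
For $\phi\in\cM$ we have
\begin{equation}\label{eq:weak}
\mathcal L_a(u;\lambda,\sigma)=F_a(\phi)-\tfrac12|\sigma-q(u,u)|^2\le F_a(\phi).
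\end{equation}
Let
\[
\mathcal K=\{(\lambda,\sigma):S(\lambda,\sigma)\succeq\mu,\ |(\lambda,\sigma)|\le N^C\},
\]
where the norm bound exceeds the multipliers of every field.
On $\mathcal K$ put $\mathcal D_a=\min_u\mathcal L_a$.

For $|a|\le N^C$, the function $\mathcal D_a$ is concave and bounded by $N^C$.
Its value and gradient need one linear solve, and a symmetric factorization of $S-\mu$ gives a separation oracle.
At $\lambda=-(1+\gamma)$ and $\sigma=0$ we have $S\succeq1$, so $\mathcal K$ contains a ball of radius $N^{-C}$.
The ellipsoid method thus maximizes $\mathcal D_a$ to any inverse-polynomial accuracy in $N^C$ operations.

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Let $\eta=N^{-C}$ be chosen below.
Run through all pinnings $P$ of size at most $k$.
For each, run through a grid of points $a$ that approximates the ball of radius $2\sqrt N$ in $\mathbb R^{3|Z|}$ to within $\eta$.
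There are at most $N^{Ck}$ pairs $(P,a)$, and for each we do the following.
\begin{enumerate}
\item Find $(\hat\lambda,\hat\sigma)\in\mathcal K$ maximizing $\mathcal D_a$ to within $\beta^2\eta^2/(2\mu)$.
\item Let $\hat u$ minimize $\mathcal L_a(\,\cdot\,;\hat\lambda,\hat\sigma)$, and normalize $v+\hat u$ to a field $\phi_*$. Skip the pair if a spin vanishes.
\item If $S(\phi_*)\succeq\mu$ and $|g(\phi_*)|\le r$, apply Lemma~\ref{lem:search}(b) and list any field it returns.
\end{enumerate}
The total cost is as stated.

Let $\phi^\circ$ be stationary and held by $P$, and choose $a$ with $|a-Pu^\circ|\le\eta$.
The multipliers $(\lambda^\circ,\sigma^\circ)$ belong to $\mathcal K$.
At $u^\circ$, the function $\mathcal L_a(\,\cdot\,;\lambda^\circ,\sigma^\circ)$ has value $F_a(\phi^\circ)$ and gradient $\beta P^T(Pu^\circ-a)$.
Its Hessian is at least $\mu$, so
\[
\mathcal D_a(\lambda^\circ,\sigma^\circ)\ge F_a(\phi^\circ)-\frac{\beta^2\eta^2}{2\mu}.
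\]
Using $S(\hat\lambda,\hat\sigma)\succeq\mu$, then \eqref{eq:weak}, and then the accuracy of step 1,
\[
\frac\mu2|u^\circ-\hat u|^2\le\mathcal L_a(u^\circ;\hat\lambda,\hat\sigma)-\mathcal D_a(\hat\lambda,\hat\sigma)
\le F_a(\phi^\circ)-\mathcal D_a(\hat\lambda,\hat\sigma)\le\frac{\beta^2\eta^2}{\mu}.
\]
For small $\eta$ no spin vanishes, and $|\phi_*-\phi^\circ|\le3\beta\eta/\mu$.

Recall that $S(\phi^\circ)\succeq2\mu$ and $g(\phi^\circ)=0$, and that $S$ and $g$ are $N^C$-Lipschitz.
A suitable $\eta=N^{-C}$ therefore ensures that $\phi_*$ passes both tests and that $|\phi_*-\phi^\circ|\le r$.
By the observation after \eqref{eq:dom}, $\phi^\circ$ lies on the sheet of $(\phi_*,P)$.
Lemma~\ref{lem:search}(b) returns a field with $E(\hat\phi)\le E(\phi^\circ)+\epsilon$ and $|\hat\phi-\phi^\circ|\le3\varrho\le1/(10N)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Apply Theorem~\ref{thm:global} with the value of $k$ given by Theorem~\ref{thm:pins}.
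Return the lowest-energy admissible field of degree $n$ in the list.
Let $\phi^\circ$ attain $E_n$, and let $\hat\phi$ be its listed neighbour.
Along the normalized segment from $\phi^\circ$ to $\hat\phi$, neighbouring spins stay within distance $1/2+2/10<1$.
So $\hat\phi$ is admissible, has degree $n$, and has energy at most $E_n+\epsilon$.
\end{proof}

\section{Illustrative examples}\label{sec:ex}

\subsection{Chiral magnet with demagnetization}

Take the micromagnetic energy of \cite{Leask} with unit exchange stiffness, $v=e_3$ and $\kappa=0$.
The Zeeman and anisotropy terms are quadratic in $u$, because
\[
1-\phi_3=\tfrac12|u|^2,\qquad 1-\phi_3^2=u_1^2+u_2^2
\]
at each site.
The Dzyaloshinskii--Moriya term is a multiple of $h\sum_{x,i}\vec d_i\cdot(u\times D_iu)_x$, since the part containing $v$ telescopes.

Solve the magnetostatic Poisson equation on $\mathbb Z^2$ with the same stencils.
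This leaves a positive multiple of $h^2\ip{u}{Gu}$, where $G$ has symbol $dd^T/(\ell_1+\ell_2)$ with
\[
d_i=\tfrac13(4-c_i)\sin p_i,\qquad \ell_i=\tfrac13(1-c_i)(7-c_i),\qquad c_i=\cos p_i .
\]
Since $\ell_i-d_i^2=(1-c_i)^3(5-c_i)/9\ge0$, we have $0\preceq G\preceq1$.

Thus \eqref{eq:hyp} holds for all couplings, with constants independent of $h$ and $\Gamma$.
The Dzyaloshinskii--Moriya form is bounded by a multiple of $h|\xi||\nabla\xi|$, so a sufficiently strong applied field makes the theory gapped.
In that regime Corollary~\ref{cor} applies to isolated skyrmions and antiskyrmions in a box of any size.

At weak or zero field we use $\gamma>0$, and the area enters the exponent.
A global minimizer has $E\le0$, so Theorem~\ref{thm:global} finds the lattice ground-state energy to within $\epsilon$, with $k\le C(1+\gamma|\Omega|)\log(2/h)$.
The same statements hold for the chiral liquid crystal with a potential quadratic in $u$ and no flexoelectric term.

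\subsection{Baby Skyrme model}

The standard potential $m^2(1-\phi_3)$ gives $B=m^2h^2$.
This theory is gapped, with $\alpha=\min(1,m^2)$.
Corollary~\ref{cor} therefore solves the least-energy problem for resolved multi-skyrmions in polynomial time, with no symmetry ansatz.
The easy-plane potential is also quadratic in $u$, and is covered with $\gamma>0$.

\subsection{Rotating trapped Bose--Einstein condensate}

Theorem~\ref{thm:global} uses only that $\cM$ is a product of unit spheres, that the data are polynomially bounded, and that $\mathcal K$ contains a ball of inverse-polynomial radius.
For the condensate, $\cM$ is the single sphere $|\psi|=1$ in $\mathbb C^\Gamma$.
We take $v=0$, and $\lambda$ is one number.

The energy has the form \eqref{eq:E}.
Here $A$ is twice the discretized one-particle Hamiltonian, shifted so that $A\succeq0$, and $q(\psi,\psi)_x=\sqrt{g_0}\,|\psi_x|^2/h$ with coupling $g_0\ge0$.
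Every state satisfies
\[
Q_\sigma\succeq0,\qquad \lambda=\ip{\psi}{A\psi}+2|\sigma|^2\le4E(\psi).
\]

Let $\bar E$ be the energy of any trial state, and put $\beta=4\bar E+1$.
Let the rows of $P$ be the $k$ real orthonormal eigenvectors of $A$ with eigenvalue below $\beta$, computed in advance.
Then $S(\psi)\succeq1$ whenever $E(\psi)\le\bar E$.
So this one $P$ holds all such states, with $\mu=1/2$, and $\mathcal K$ contains a ball about $(\lambda,\sigma)=(-1,0)$.

The global ground-state energy, with a state attaining it to within $\epsilon$, is thus computed in $(N\log(1/\epsilon))^{Ck}$ operations.
On a fixed rectangle, the rotation term is bounded by half the kinetic term plus a constant.
The min--max principle then gives $k=O(1+\bar E)$ uniformly in $h$, with a constant depending on the rectangle and the physical parameters.

\subsection{Comparison with arrested Newton flow}

Arrested Newton flow admits no bound polynomial in $\log(1/\epsilon)$ on the class \eqref{eq:E}.
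A single site already shows this.
Take $h=1$, $\kappa=0$, $v=e_3$ and the uniaxial anisotropy $B=5\,\mathrm{diag}(1,1,0)$.
If $s$ is the angle from $-v$, then
\[
E=5(1+\cos s)+\tfrac52\sin^2s,\qquad \ddot s=|g|=5\sin s\,(1-\cos s)
\]
along a flow started from rest.
For $0<s\le1$ the force lies between $s^3$ and $\frac52s^3$.

Let $\epsilon\le1/16$, and start at $s_0=(2\epsilon)^{1/3}$.
Until $s$ reaches $2s_0$, we have $|g|>\epsilon$ and $\ddot s\le20s_0^3$.
Resetting the velocity can only delay the motion.
The flow therefore needs a time of at least
\[
10^{-1/2}(2\epsilon)^{-1/3}
\]
to reach the tolerance.
Pinned relaxation needs $(\log(1/\epsilon))^{O(1)}$ operations on the same problem.

\section{Impact and reuse potential}

For the supported models, pinned relaxation strengthens the solver of \cite{Leask} in two ways.
It replaces a polynomial dependence on $1/\epsilon$ by a polylogarithmic one, and it replaces a guess of the initial field by a complete search.
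The relaxation stage accepts any starting field, so it can also be run on the output of arrested Newton flow.

Lemma~\ref{lem:id} gives a certificate that is useful by itself.
For a stationary field, one Cholesky factorization of $S(\phi)$ can confirm that no field with the same pin values has lower energy.
Adding a theory of the form \eqref{eq:E} with a different $A$ or $q$ mainly requires a new bound on its pinning number.

The guarantees have limits.
They are counted in real arithmetic, and the exponents are large and have not been optimized.
We have not implemented the method and make no claim about wall-clock time.
The returned fields are stationary only to tolerance $\epsilon$, and need not be close to exact solutions.
The gauge theories of \cite{Leask}, its flexoelectric term and its higher-degree potentials are not covered.

\section{Conclusions}

We have shown that the non-convexity of these lattice soliton energies is confined to $O(\cE\log(\cE+\Lambda))$ pinned values.
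Relaxation and global search can both be carried out on those values, in $(N\log(1/\epsilon))^{O(k)}$ operations.
For resolved solitons of bounded energy in a gapped theory, this is polynomial in the lattice size and the number of digits.
Natural next steps are a gauge-invariant version of Theorem~\ref{thm:pins} and an implementation that selects the pins adaptively.

\end{document}
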